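\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\sx}{\mathfrak{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\mr}{\underline{\underline{r}}}
\newcommand{\vk}{\underline{\kappa}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\overline{\gamma}_b}
\newcommand{\Step}[2]{\smallskip\noindent{\bf Step~#1 (#2).}}

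\begin{document}

\title[A short existence proof for evolving phylogenies]
{A short existence proof for evolving phylogenies under branching, mutation and competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kliem and Winter described the phylogeny of a virus population by a branching particle system with trait-dependent rates, mutation and competition. They proved that its diffusive rescaling is tight as a process of marked metric measure spaces. We give a short proof of this theorem under the same assumptions. Compact containment follows from two elementary supermartingales, with no coupling and no historical process. The generator is computed exactly on samples drawn without replacement. This computation also shows that limit points solve the martingale problem of Kliem and Winter. That second statement needs continuous coefficients and a bound on the test functions, and we show by example that it fails without them.
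\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction and motivation}

RNA viruses mutate on the time scale on which they compete, so selection leaves its mark on the shape of their phylogenies (see \cite{GPG04}). One source of selection is cross-immunity, through which a strain suffers from the presence of genetically close strains. A model of this effect has to record genetic distances as well as traits. Kliem and Winter \cite{KW17} introduced such a model. Its particles branch at a trait-dependent rate. They compete through kernels which depend on the total mass, on their traits, and on the number of substitutions between them. The main theorem of \cite{KW17} says that for large populations with fast reproduction and frequent small mutations, the evolving phylogenies form a tight family of processes. A second theorem describes the limit points by a martingale problem.

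Phylogenies are encoded as marked metric measure spaces, whose topology was developed in \cite{GPW09,DGP11}. Dynamics of such spaces have been constructed for neutral resampling in \cite{GPW13}, for resampling with mutation and selection in \cite{DGP12}, for neutral branching in \cite{DG19}, and for two competing types in \cite{BGKTW23}. In those papers distance is measured by the time back to the most recent common ancestor, whereas in \cite{KW17} it counts mutations. A different encoding, by measures on ancestral trait paths, is used in \cite{MT12,Kli14}.

The proof in \cite{KW17}, which is the only one we know, has two long parts. Convergence of generators is obtained by expanding powers of the normalized sampling measure. Compact containment is obtained from couplings with simpler populations and from the compact containment theorem for historical processes in \cite{Kli14}. That theorem in turn requires further couplings, a diffusion approximation and a change of measure.

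We replace both parts. Give each particle a weight which its clones inherit and which a mutation increases, on average, by a factor of at most $1+O(1/N)$. Natural births and deaths then cancel, whatever their rate, and the discounted total weight is a supermartingale. Four choices of weight control the total mass, the traits, the progeny of exceptional initial particles, and the lineages which mutate too fast. Doob's inequality makes each bound uniform in time. A second supermartingale bounds the number of ancestors. For the generator we sum over distinct particles and do not normalize, which gives an exact formula with three terms.

Several ideas are borrowed. From \cite{KW17} we keep the overall scheme, including the plan of discarding fast lineages and covering the rest by balls around ancestors. The counting of ancestors goes back to \cite{GPW13}. Our first supermartingale is a form of the first moment (many-to-one) formula, and maximal inequalities for the mass of atypical particles are classical for superprocesses (see \cite[Chapter~II]{Per02}). The second is built from the extinction probability of a critical birth and death process. Unnormalized polynomials appear, for example, in \cite{DG19,FR24}, and sampling without replacement is a standard device for Moran models.

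The tightness theorem is proved in full as Theorem~\ref{T:tight}. The martingale problem, as worded in \cite{KW17}, is stated too generally to be true. Theorem~\ref{T:mp} is a corrected version, and Remark~\ref{R:false} explains the difference. We use no result of \cite{KW17} or \cite{Kli14}.

Section~\ref{S:model} contains the model and the two theorems. The supermartingales are in Section~\ref{S:bounds}, the generator in Section~\ref{S:gen}, and compact containment in Section~\ref{S:cc}. Section~\ref{S:proofs} completes the proofs.

\section{The model}\label{S:model}

\subsection{The state space}
Fix a complete and separable metric space $K$ of traits. A \emph{marked metric measure space} is a triple $\sx=(X,r,\mu)$, where $(X,r)$ is a complete and separable metric space and $\mu$ is a finite measure on $X\times K$. Its \emph{mass} is $m(\sx):=\mu(X\times K)$. If $m(\sx)>0$, sample $(x_l,\kappa_l)$, $l\in\N$, independently from $\mu/m(\sx)$, and let $\nu^\sx$ be the law of
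\[
(\mr,\vk):=\big((r(x_k,x_l))_{k<l},(\kappa_l)_{l\ge1}\big).
\]
Spaces are identified if they have the same $m(\sx)\nu^\sx$, and all spaces of mass zero are identified. By \cite[Theorem~1]{DGP11} this is identification up to isometries which preserve measure and marks. The resulting set $\M^K$ carries the \emph{marked Gromov-weak topology}, in which $\sx_j\to\sx$ means $m(\sx_j)\nu^{\sx_j}\Rightarrow m(\sx)\nu^\sx$. It is a Polish space (\cite[Theorem~2]{DGP11}, and \cite[Section~1.2]{KL15} for finite measures).

For $\eps,L>0$ and a compact set $C\subseteq K$, let $\CG(\eps,L,C)$ consist of those $\sx\in\M^K$ for which
\begin{itemize}
\item[(i)] $m(\sx)\le L$;
\item[(ii)] $\mu(X\times C^c)\le\eps$;
\item[(iii)] some $Y\subseteq X$ with $\mu(Y^c\times K)\le\eps$ has diameter at most $L$ and is covered by at most $L$ sets of diameter at most $\eps$.
\end{itemize}

\begin{proposition}[Compact sets]\label{P:compact}
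A subset of $\M^K$ is relatively compact if and only if, for every $\eps>0$, it is contained in some $\CG(\eps,L,C)$.
\end{proposition}

\begin{proof}
For spaces of mass one this is \cite[Theorem~3]{DGP11} combined with \cite[Proposition~7.1]{GPW09}. The general case follows by normalizing. A sequence with bounded masses has a subsequence whose masses converge. If the limit is zero, the spaces converge; otherwise they converge exactly when their normalizations do. Conversely, on a compact set the mass is bounded, spaces with $m\le\eps$ satisfy (ii) and (iii) with $Y=\emptyset$, and normalization is continuous on the compact part where $m\ge\eps$.
\end{proof}

\subsection{The particle model}
Fix $N\in\N$, a probability $p\in[0,1]$ and a stochastic kernel $\alpha_N$ on $K$. Fix also measurable functions $\beta\colon K\to\R_+$ and $\gamma^{\mathrm{birth}},\gamma^{\mathrm{death}}\colon\R_+^2\times K^2\to\R_+$.

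A \emph{population} is a finite set $I$ of particles with traits $\kappa_i$ and a pseudo-metric $r$. Each particle has mass $1/N$, so $m=\#I/N$. After particles at distance zero are merged, $(I,r,N^{-1}\sum_i\delta_{(i,\kappa_i)})$ is an element of $\M^K$. Write $\M^K_N$ for the set of such elements. Particle $i$ gives birth at rate $B_i$ and dies at rate $D_i$, where
\[
B_i:=N\beta(\kappa_i)+b_i,\qquad D_i:=N\beta(\kappa_i)+d_i,\qquad
b_i:=\frac1{\#I}\sum_{j\in I}\gamma^{\mathrm{birth}}\big(m,r(j,i),\kappa_j,\kappa_i\big),
\]
and $d_i$ is defined like $b_i$ with $\gamma^{\mathrm{death}}$. With probability $1-p$ the child $z$ is a \emph{clone}: it has trait $\kappa_i$, and $r(z,j)=r(i,j)$ for all earlier particles $j$. With probability $p$ it is a \emph{mutant}: its trait has law $\alpha_N(\kappa_i,\cdot)$, and $r(z,j)=r(i,j)+1/N$. We apply these rules to dead particles $j$ too, so that $r$ is a pseudo-metric on all particles ever born.

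Let $I_t$ be the population at time $t$, let $\CX^N_t\in\M^K_N$ be the corresponding space, and put $m_t:=m(\CX^N_t)$. For $s\le t$, the \emph{ancestor at time $s$} of $i\in I_t$ is the last particle on the line of descent of $i$, possibly $i$ itself, that was born by time $s$. It belongs to $I_s$, and we call $i$ its \emph{descendant}. Their distance is $1/N$ times the number of mutant births on this line during $(s,t]$.

\subsection{The large population limit}
The two assumptions below collect Assumptions 1--6 of \cite{KW17}.

\begin{ass}[Rates]\label{A:rates}
There are finite constants such that
\[
0<\underline\beta\le\beta\le\overline\beta,\qquad
\gamma^{\mathrm{birth}}\le\gb,\qquad
\gamma^{\mathrm{death}}(m,\cdot,\cdot,\cdot)\le(1\vee m)\overline\gamma_d .
\]
\end{ass}

In particular $\#I_t$ is dominated by a Yule process, so there is no explosion.

\begin{ass}[Mutation]\label{A:mut}
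Let $\xi^N$ be the jump process on $K$ with generator $A_N:=N(\alpha_N-1)$.
\begin{itemize}
\item[(i)] The processes $\xi^N$, $N\in\N$, are tight whenever their initial laws are.
\item[(ii)] There is an operator $A\colon\CD(A)\to\mathcal C_b(K)$, defined on a dense subalgebra of $\mathcal C_b(K)$, whose martingale problem has a unique solution, and $A_Nf\to Af$ uniformly for each $f\in\CD(A)$.
\end{itemize}
\end{ass}

Since $A_N1=0$, we may assume that $1\in\CD(A)$ and $A1=0$. The initial laws in (i) are left unspecified in \cite{KW17}. For Theorem~\ref{T:tight} we use (i) only for the mean trait distributions of the initial populations. This is the hypothesis of \cite[Section~2]{Kli14}, on which the proof in \cite{KW17} relies.

\begin{theorem}[Tightness]\label{T:tight}
Let Assumptions~\ref{A:rates} and~\ref{A:mut} hold. Suppose that $\{\CX^N_0;\,N\in\N\}$ is tight in $\M^K$ and that $\sup_N\E[m(\CX^N_0)^3]<\infty$. Then $\{\CX^N;\,N\in\N\}$ is tight in the Skorokhod space $D([0,\infty),\M^K)$.
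\end{theorem}

\subsection{The limiting martingale problem}
Let $h(m,\mr,\vk)$ be bounded and measurable, and let $h(0,\cdot,\cdot)$ be constant. Suppose that $h$ has \emph{degree} $n\ge0$, by which we mean that it involves only the first $n$ sampled points. The associated \emph{polynomial} is
\[
F^h(\sx):=\int h\big(m(\sx),\mr,\vk\big)\,\nu^\sx(\dd(\mr,\vk)),
\]
where $\nu^\sx$ is arbitrary if $m(\sx)=0$. Write $\partial_{kl}=\partial_{lk}$ for the derivative in $r_{kl}$, and put
\[
[h]:=\big(h,\partial_mh,\partial_m^2h,(\partial_{kl}h)_{k<l}\big).
\]
A superscript $(l)$ on an operator means that it acts on the variable $\kappa_l$. Let $\CD$ be the set of those $F^h$ for which $h$ lies in $\CD(A)$ as a function of each $\kappa_l$, and $[h]$ and all $A^{(l)}h$ are bounded and continuous.

Put $\Gamma:=\gamma^{\mathrm{birth}}-\gamma^{\mathrm{death}}$. For $m=m(\sx)>0$ abbreviate
\[
\beta_l:=\beta(\kappa_l),\qquad
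\Gamma_l:=\Gamma(m,r_{l,n+1},\kappa_{n+1},\kappa_l),
\]
and let $\widehat\beta$ and $\widehat\Gamma$ be the $\nu^\sx$-means of $\beta(\kappa_1)$ and $\Gamma(m,r_{12},\kappa_1,\kappa_2)$. Let $\Theta_{kl}h$ be $h$ with the $l$-th sampled point replaced by the $k$-th. With all indices running over $\{1,\dots,n\}$, define
\begin{equation}\label{e:Omega}
\begin{aligned}
\Omega F^h(\sx):=\int\dd\nu^\sx\,\Big\{
& m\widehat\Gamma\,\partial_mh+m\widehat\beta\,\partial_m^2h+2\sum_l(\beta_l-\widehat\beta)\,\partial_mh\\
&+p\sum_l\beta_lA^{(l)}h+p\sum_{k<l}(\beta_k+\beta_l)\,\partial_{kl}h+\sum_l(\Gamma_l-\widehat\Gamma)h\\
&+\frac1m\sum_{k\ne l}\beta_k(\Theta_{kl}h-h)+\frac{n+1}m\sum_l(\widehat\beta-\beta_l)h\Big\},
\end{aligned}
\end{equation}
and $\Omega F^h(\sx):=0$ if $m(\sx)=0$. This is the operator of \cite[Section~2.4]{KW17}. The first line describes the total mass. The second describes mutation, growth of distances and selection. The third is natural branching, with the multiples of $(\widehat\beta-\beta_l)h$ collected into one sum.

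\begin{theorem}[The martingale problem]\label{T:mp}
In the setting of Theorem~\ref{T:tight}, let $\beta$ and $\Gamma$ be continuous, and let $\CX$ be a limit point of $(\CX^N)$. Then for every $F\in\CD$,
\[
M^F_t:=F(\CX_t)-F(\CX_0)-\int_0^t\Omega F(\CX_s)\,\dd s,\qquad t\ge0,
\]
is a martingale. The same holds for a polynomial $F$ of any degree, finite or not, if $(F,\Omega F)$ is the pointwise limit of $(F_j,\Omega F_j)$, where $F_j\in\CD$ and $|F_j|+|\Omega F_j|\le c(1+m^2)$ for some constant $c$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{R:false}
Theorem~2 of \cite{KW17} allows measurable coefficients. It also allows every polynomial which is smooth in each variable separately and for which $\Omega F$ is finite. Its proof treats product functions, implicitly with bounded continuous $A^{(l)}h$, and then appeals to bounded pointwise approximation. Theorem~\ref{T:mp} covers the test functions reached in this way. The literal statement fails in two respects.

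Take $K=[0,1]$, and let $\alpha_N(\kappa,\cdot)$ be uniform on the $N^{-2}$-neighborhood of $\kappa$. Then Assumption~\ref{A:mut} holds with $A=0$ on the Lipschitz functions. Take $p=0$ and $\gamma^{\mathrm{birth}}=\gamma^{\mathrm{death}}=0$, and start from $N$ clones.

(a) Let $\beta(0)=1$ and $\beta=2$ elsewhere, and let the initial trait be $1/N$. The limit has trait $0$, and its mass is a Feller diffusion with generator $2m\partial_m^2$. But \eqref{e:Omega} prescribes $m\partial_m^2$.

(b) Let $\beta\equiv1$, and let the initial trait be $1/k$ with probability $2^{-k}$, $k\in\N$. Put $h:=\sum_kf_k(\kappa_1)g_k(m)$. Here the $f_k\colon K\to[0,1]$ are Lipschitz, have disjoint supports and satisfy $f_k(1/k)=1$, and $g_k(m):=\chi(m-k)\sin(\omega_km)$ for a smooth bump $\chi$ supported in $(0,1)$. Then $h$ is bounded, continuous and separately smooth, and $\Omega F^h$ is finite. Given the trait $1/k$, we have $M^{F^h}_t=\int_0^tg_k'(m_s)\,\dd m_s$ for a Feller diffusion $(m_s)$. With positive probability this diffusion crosses $(k,k+1)$ before time $1$. On that event $\langle M^{F^h}\rangle_1\to\infty$ as $\omega_k\to\infty$, by the occupation time formula. Doob's inequality then shows that the conditional mean of $|M^{F^h}_1|$ exceeds $2^k$ for large $\omega_k$. For such a choice of $(\omega_k)$, $M^{F^h}_1$ is not integrable.
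\end{remark}

\section{Supermartingale bounds for the discrete models}\label{S:bounds}

From now on the hypotheses of Theorem~\ref{T:tight} are in force. Fix $T\in\N$ and put
\[
M:=\sup_N\E[m(\CX^N_0)],\qquad c_T:=e^{(\overline\beta+2\gb)T}.
\]

Let $V_t\ge0$ be a functional of the particle system whose drift, that is, the density of its compensator, is at most $c(t)V_t$ for a deterministic $c\ge0$. Dynkin's formula, stopped at the jump times, and Fatou's lemma show that $e^{-\int_0^tc}\,V_t$ is a supermartingale. Hence
\begin{equation}\label{e:Doob}
\E[V_t]\le e^{\int_0^tc}\,\E[V_0],\qquad
\PP\Big(\sup_{t\le T}V_t\ge a\Big)\le a^{-1}e^{\int_0^Tc}\,\E[V_0].
\end{equation}

\begin{lemma}[Heritable weights]\label{L:weights}
Let $\theta\colon[0,T]\to\R_+$ satisfy $\int_0^T\theta\le T$. Suppose that each particle $i$ receives a weight $w_i\ge0$ at birth, or at time $0$, and keeps it for life. Suppose that a clone has the weight of its parent, and that a mutant born at time $t$ has conditional mean weight at most $1+\theta(t)/N$ times that of its parent. Then $W_t:=N^{-1}\sum_{i\in I_t}w_i$ satisfies
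\[
\sup_{t\le T}\E[W_t]\le c_T\E[W_0],\qquad
\PP\Big(\sup_{t\le T}W_t\ge a\Big)\le\frac{c_T\E[W_0]}a .
\]
\end{lemma}

\begin{proof}
The contribution of particle $i$ to the drift of $W$ is at most
\[
\frac{w_i}N\Big(B_i\Big(1+\frac{\theta(t)}N\Big)-D_i\Big)\le\frac{w_i}N\big(\gb+(\overline\beta+\gb)\theta(t)\big).
\]
Sum over $i$ and apply \eqref{e:Doob}.
\end{proof}

\begin{lemma}[Number of ancestors]\label{L:anc}
For $0\le s<s+\delta\le T$, let $S$ be the number of particles in $I_s$ which have a descendant in $I_{s+\delta}$. Then $\E[S]\le c_T^2M/(\underline\beta\delta)$.
\end{lemma}

\begin{proof}
Condition on the history up to time $s$, fix a particle of $I_s$, and let $Z_t$ be the number of its descendants at time $t\in[s,s+\delta]$. Put
\[
v(t):=\frac1{1+N\underline\beta(s+\delta-t)},\qquad q:=1-v,\qquad V_t:=1-q(t)^{Z_t}.
\]
Then $v'=N\underline\beta v^2$, $V_s\le1/(N\underline\beta\delta)$ and $V_{s+\delta}=\mathbf 1\{Z_{s+\delta}\ge1\}$. When $Z_t=z\ge1$, a birth in the family raises $V$ by $q^zv$ and a death lowers it by $q^{z-1}v$. Summing over the $z$ members $i$ of the family, the drift of $V$ is
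\[
\begin{aligned}
q^{z-1}\sum_i\big(v'+B_iqv-D_iv\big)
&=q^{z-1}\sum_i\big(N(\underline\beta-\beta(\kappa_i))v^2+b_iqv-d_iv\big)\\
&\le\gb\,zq^zv\le\gb(1-q^z).
\end{aligned}
\]
By \eqref{e:Doob} the family survives with probability at most $e^{\gb\delta}/(N\underline\beta\delta)$. There are $Nm_s$ families, and $\E[m_s]\le c_TM$ by Lemma~\ref{L:weights} with $w\equiv1$.
\end{proof}

The next bound is needed only for Theorem~\ref{T:mp}.

\begin{lemma}[Second moment]\label{L:second}
We have $\sup_N\sup_{t\le T}\E[m(\CX^N_t)^2]<\infty$.
\end{lemma}

\begin{proof}
A nonempty population has $m\ge1/N$. So the drift of $1+m^2$ is
\[
\sum_{i\in I}\Big(B_i\Big(\frac{2m}N+\frac1{N^2}\Big)-D_i\Big(\frac{2m}N-\frac1{N^2}\Big)\Big)\le2\overline\beta m+3\gb m^2,
\]
and \eqref{e:Doob} applies.
\end{proof}

\section{Convergence of generators}\label{S:gen}

Let $\Omega_N$ be the generator of $\CX^N$. We say that $\varphi_N\to\varphi$ \emph{continuously} if $\varphi_N(z_N)\to\varphi(z)$ whenever $z_N\to z$. If in addition the $\varphi_N$ are uniformly bounded and $\nu_N\Rightarrow\nu$, then Skorokhod's representation theorem gives
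\begin{equation}\label{e:cmt}
\int\varphi_N\,\dd\nu_N\to\int\varphi\,\dd\nu .
\end{equation}

Let $h_N$, $N\in\N$, be functions of degree $n$ which are $\mathcal C^2$ in $m$ and $\mathcal C^1$ in $\mr$. Suppose that they all vanish for $m$ outside one compact interval $[1/L,L]$. Put $\psi_N:=m^{-n}h_N$. For $\bi=(i_1,\dots,i_n)\in I^n$, write $\psi_N(\bi)$ for the value of $\psi_N$ at the mass of the population and the distances and traits of $\bi$. With $I^{(n)}$ the set of tuples with distinct entries, define on $\M^K_N$
\[
F_N:=N^{-n}\sum_{\bi\in I^{(n)}}\psi_N(\bi).
\]

\begin{proposition}[Generators]\label{P:gen}
Suppose that $[h_N]$ and all $A_N^{(l)}h_N$ are bounded uniformly in $N$.
\begin{itemize}
\item[(a)] There is a constant $c$ such that $|F_N-F^{h_N}|\le c/N$ and $|\Omega_NF_N|\le c$ on $\M^K_N$, for all $N$.
\item[(b)] Suppose also that $\beta$ and $\Gamma$ are continuous, and that $[h_N]\to[h]$ and $A_N^{(l)}h_N\to h_l$ continuously. If $\sx_N\in\M^K_N$ and $\sx_N\to\sx$, then $F_N(\sx_N)\to F^h(\sx)$ and $\Omega_NF_N(\sx_N)\to\Omega F^h(\sx)$, where $A^{(l)}h$ in \eqref{e:Omega} is read as $h_l$.
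\end{itemize}
\end{proposition}

\begin{proof}
\Step{1}{An exact formula} In Steps 1 and 2 write $\psi=\psi_N$, and let $\psi^\pm$ be $\psi$ with $m$ replaced by $m\pm1/N$. Let $\tau_l$ act on functions by adding $1/N$ to all distances involving the $l$-th point, and put
\[
Q_l:=1-p+p\,\tau_l\alpha_N^{(l)}.
\]
Thus $Q_l$ averages over replacing the $l$-th particle by a new child of it. We have
\begin{equation}\label{e:Q}
N(Q_l-1)=p\,\tau_lA_N^{(l)}+pN(\tau_l-1).
\end{equation}

The death of $j$ turns $\psi$ into $\psi^-$ and removes the tuples containing $j$. A birth from $j$ turns $\psi$ into $\psi^+$ and adds the tuples which contain the child in some position $l$. Replace the child in such a tuple by $j$. The result is a tuple $\bi$ with $i_l=j$, and the new tuple contributes $Q_l\psi^+(\bi)$ on average. Either $\bi\in I^{(n)}$, or $\bi$ lies, for exactly one $k\ne l$, in the set $I^{(n)}_{kl}$ of tuples whose only coincidence is $i_k=i_l$. Therefore
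\begin{equation}\label{e:exact}
\Omega_NF_N=\frac1{N^n}\sum_{\bi\in I^{(n)}}\Big(U+\sum_lV_l\Big)(\bi)
+\frac1{N^{n-1}}\sum_{k\ne l}\,\sum_{\bi\in I^{(n)}_{kl}}V'_l(\bi),
\end{equation}
where, with $\widehat b$ and $\widehat d$ the population averages of $b_j$ and $d_j$,
\begin{align*}
U&:=\sum_{j\in I}\big(B_j(\psi^+-\psi)+D_j(\psi^--\psi)\big)\\
&\phantom{:}=m\widehat\beta\,N^2(\psi^++\psi^--2\psi)+m\widehat b\,N(\psi^+-\psi)-m\widehat d\,N(\psi-\psi^-),\\
V_l&:=B_{i_l}Q_l\psi^+-D_{i_l}\psi^-\\
&\phantom{:}=\beta_l\big(N(Q_l-1)\psi^++N(\psi^+-\psi^-)\big)+b_{i_l}Q_l\psi^+-d_{i_l}\psi^-,\\
V'_l&:=N^{-1}B_{i_l}Q_l\psi^+=(\beta_l+b_{i_l}/N)\,Q_l\psi^+.
\end{align*}

\Step{2}{Bounds} All these terms vanish if $m>L+1$. For $m\le L+1$ the rates $b_j$ and $d_j$ are bounded. By \eqref{e:Q} and the mean value theorem, $U$, $V_l$ and $V'_l$ are then bounded uniformly in $N$. Moreover $\#I^{(n)}\le(Nm)^n$ and $\#I^{(n)}_{kl}\le(Nm)^{n-1}$, while at most $\binom n2(Nm)^{n-1}$ tuples in $I^n$ have a repeated entry. This proves (a).

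\Step{3}{The limit} If $m(\sx)=0$, all quantities in (b) vanish for large $N$. So let $m(\sx)>0$. The convergence of $F_N(\sx_N)$ follows from (a) and \eqref{e:cmt}.

Up to errors of order $1/N$, the two normalized sums over $\bi$ in \eqref{e:exact} are $m^n$ and $m^{n-1}$ times integrals against $\nu^{\sx_N}$, with $\Theta_{kl}$ applied to the second integrand. We write $b_{i_l}$ and $d_{i_l}$ as averages over an $(n+1)$-st sampled point. Now let $\psi:=m^{-n}h$. By \eqref{e:Q} and the mean value theorem the integrands converge continuously:
\begin{align*}
U&\to m\widehat\beta\,\partial_m^2\psi+m\widehat\Gamma\,\partial_m\psi,\\
V_l&\to\beta_l\Big(p\,m^{-n}h_l+p\sum_{k\ne l}\partial_{kl}\psi+2\partial_m\psi\Big)+\Gamma_l\psi,\\
\Theta_{kl}V'_l&\to\beta_k\Theta_{kl}\psi .
\end{align*}
Here we used that $\gamma^{\mathrm{birth}}$ and $\gamma^{\mathrm{death}}$ are bounded for bounded $m$ and that their difference is continuous. By \eqref{e:cmt} the integrals converge. Finally substitute
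\[
m^n\partial_m\psi=\partial_mh-\frac nm\,h,\qquad
m^n\partial_m^2\psi=\partial_m^2h-\frac{2n}m\,\partial_mh+\frac{n(n+1)}{m^2}\,h .
\]
The terms carrying a factor $1/m$ add up to
\[
\frac1m\Big(\sum_{k\ne l}\beta_k\Theta_{kl}h+n(n+1)\widehat\beta h-2n\sum_l\beta_lh\Big),
\]
which is the third line of \eqref{e:Omega}. The remaining terms are its first two lines.
\end{proof}

\section{The compact containment condition}\label{S:cc}

\begin{proposition}[Compact containment]\label{P:cc}
For all $T\in\N$ and $\eta>0$ there is a compact set $\mathcal K\subseteq\M^K$ such that $\PP(\CX^N_t\in\mathcal K\text{ for all }t\le T)\ge1-\eta$ for all $N$.
\end{proposition}

\begin{proof}
Given $\eps,\eta>0$, we shall find $L$ and $C$ such that, for all $N$,
\begin{equation}\label{e:goal}
\PP\big(\CX^N_t\in\CG(4\eps,L,C)\text{ for all }t\le T\big)\ge1-6\eta .
\end{equation}
This suffices. Apply \eqref{e:goal} with $\eps=2^{-j}$ and with $2^{-j}\eta/6$ in place of $\eta$, intersect over $j\in\N$, and use Proposition~\ref{P:compact}. Each of Steps 1--4 is an application of Lemma~\ref{L:weights}.

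\Step{1}{The mass} Take $w\equiv1$ and $\theta\equiv0$. If $L\ge c_TM/\eta$, then $\sup_{t\le T}m_t\le L$ outside an event of probability $\eta$.

\Step{2}{The traits} For a compact set $C\subseteq K$, let $\sigma_N$ be the first time at which $\xi^N$ lies outside $C$, and put $u_N(\kappa):=\E_\kappa[e^{-\sigma_N}]$. Off $C$ we have $u_N=1\ge\alpha_Nu_N$. On $C$, conditioning on the first jump gives $u_N=\frac N{N+1}\alpha_Nu_N$. So $\alpha_Nu_N\le(1+1/N)u_N$ everywhere, and we may take $w_i:=u_N(\kappa_i)$ and $\theta\equiv1$. The mass of the particles with trait outside $C$ is at most $W_t$.

Let $\pi_N:=\E[N^{-1}\sum_{i\in I_0}\delta_{\kappa_i}]$. These measures have mass at most $M$. They are tight by Proposition~\ref{P:compact}, because the $\CX^N_0$ are tight and their masses are uniformly integrable. For every $s>0$,
\[
\E[W_0]=\int u_N\,\dd\pi_N\le Me^{-s}+\int\PP_\kappa(\sigma_N\le s)\,\pi_N(\dd\kappa).
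\]
Apply Assumption~\ref{A:mut}(i) to $\pi_N$, normalized after adding a fixed point mass. A tight family of processes stays in a compact set up to time $s$ with uniformly high probability. So we can choose first $s$ and then $C$ such that $\E[W_0]\le\eps\eta/c_T$ for all $N$. Outside an event of probability $\eta$, the mass with trait outside $C$ then stays below $\eps$ up to time $T$.

\Step{3}{The initial population} Put $\eps_0:=\eps\min\{1,\eta/c_T\}$. By tightness and Proposition~\ref{P:compact} there is an $L_0$, independent of $N$, with the following property. Outside an event of probability $\eta$ we can choose $Y_0\subseteq I_0$ such that $I_0\setminus Y_0$ has mass at most $\eps_0$, while $Y_0$ has diameter at most $L_0$ and is covered by at most $L_0$ sets of diameter at most $\eps$. On the exceptional event put $Y_0:=I_0$.

Give weight $0$ to the descendants of $Y_0$ and weight $1$ to all other particles, and take $\theta\equiv0$. Then $W_0\le\eps_0$. Outside a further event of probability $\eta$, the particles not descending from $Y_0$ have mass below $\eps$ up to time $T$.

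\Step{4}{Fast lineages} For $\lambda\in\N$ and $1\le k\le T\lambda$ let $J_k:=((k-1)/\lambda,k/\lambda]$. Let $n_k(i)$ be the number of mutant births during $J_k$ on the line of descent of $i$, its own birth included. Call $i$ \emph{fast} if $n_k(i)>\eps N$ for some $k$. For fixed $k$ take
\[
w_i:=(1+\lambda/N)^{n_k(i)},\qquad\theta:=\lambda\mathbf 1_{J_k}.
\]
Then $W_0=m_0$. If $N\ge\lambda$, then $(1+\lambda/N)^{N/\lambda}\ge2$, so $n_k(i)>\eps N$ implies $w_i\ge2^{\eps\lambda}$. Apply Lemma~\ref{L:weights} with $a=2^{\eps\lambda}\eps/(T\lambda)$ and sum over $k$. The probability that the mass of the fast particles exceeds $\eps$ at some time $t\le T$ is at most
\[
c_TM\,(T\lambda)^2\,2^{-\eps\lambda}/\eps .
\]
Fix $\lambda$ so large that this is at most $\eta$.

\Step{5}{Diameter and covering} Let $N\ge\lambda$. For $1\le k<T\lambda$, let $S_k$ be the number of particles at time $(k-1)/\lambda$ with a descendant at time $k/\lambda$. By Lemma~\ref{L:anc} and Markov's inequality there is an $L_1$, independent of $N$, such that $\sum_kS_k\le L_1$ outside an event of probability $\eta$.

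Work outside all the exceptional events, whose total probability is at most $6\eta$. Let $Y_t$ consist of the particles in $I_t$ which descend from $Y_0$ and are not fast. Then $I_t\setminus Y_t$ has mass at most $2\eps$. Each particle of $Y_t$ is within $\eps T\lambda$ of $Y_0$, so $Y_t$ has diameter at most $L_0+2\eps T\lambda$.

If $t\le1/\lambda$, each particle of $Y_t$ is within $\eps$ of $Y_0$, so $Y_t$ is covered by $L_0$ sets of diameter at most $3\eps$. If $t\in J_{k+1}$ with $k\ge1$, each particle of $Y_t$ is within $2\eps$ of its ancestor at time $(k-1)/\lambda$. That ancestor is one of those counted by $S_k$, so $Y_t$ is covered by $L_1$ sets of diameter at most $4\eps$. This proves \eqref{e:goal} for $N\ge\lambda$ and large $L$.

For each of the finitely many $N<\lambda$, only finitely many particles are born by time $T$. Take $Y_t:=I_t$, keep Steps 1 and 2, and enlarge $L$.
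\end{proof}

\section{Completing the proofs of Theorems~\ref{T:tight} and~\ref{T:mp}}\label{S:proofs}

We use the following standard criterion, which combines \cite[Theorems~3.9.1 and~3.9.4]{EK86} with the Stone--Weierstrass theorem. A sequence of c\`adl\`ag processes $X^N$ in a Polish space is tight if
\begin{itemize}
\item[(i)] it satisfies the compact containment condition, and
\item[(ii)] there is an algebra $\mathcal H$ of bounded continuous functions, containing the constants and separating points, such that each $F\in\mathcal H$ admits martingales $F_N(X^N_t)-\int_0^tG_N(X^N_s)\,\dd s$ with $\sup_N\|G_N\|_\infty<\infty$ and $\|F_N-F\|_\infty\to0$. The norms are taken over the state space of $X^N$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:tight}]
Condition (i) is Proposition~\ref{P:cc}. Let $\mathcal H$ be spanned by the constants and the polynomials $F^h$ with
\[
h=g(m)\,\phi(\mr)\,f_1(\kappa_1)\cdots f_n(\kappa_n),
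\]
where $n\ge0$, $g\in\mathcal C_c^\infty((0,\infty))$, $\phi\in\mathcal C^1_b$ and $f_l\in\CD(A)$. These polynomials are bounded and continuous. The product of two of them is a third, obtained by concatenating the samples, so $\mathcal H$ is an algebra. The functions with $n=0$ determine $m(\sx)$. If $m(\sx)>0$, the others determine $\nu^\sx$, because $\CD(A)$ is dense. So $\mathcal H$ separates points. By Assumption~\ref{A:mut}(ii), $\sup_N\|A_N^{(l)}h\|_\infty<\infty$. Hence Proposition~\ref{P:gen}(a) with $h_N=h$ gives (ii), with $G_N=\Omega_NF_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mp}]
Pass to a subsequence and assume that $\CX^N\to\CX$ almost surely in Skorokhod space. Then $\CX^N_t\to\CX_t$ almost surely for all $t$ outside a countable set. In the situation of Proposition~\ref{P:gen}(b), the martingales $F_N(\CX^N_t)-F_N(\CX^N_0)-\int_0^t\Omega_NF_N(\CX^N_s)\,\dd s$ therefore converge boundedly at these times to $M^{F^h}_t$. Testing against bounded continuous functions of earlier states and using right continuity, we see that $M^{F^h}$ is a martingale.

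\Step{1}{Mass in a compact interval} Let $F^h\in\CD$, with $h$ vanishing for $m$ outside a compact subset of $(0,\infty)$. For a product function as above we can take $h_N=h$. In general Assumption~\ref{A:mut}(ii) controls only one trait at a time, so we first smooth $h$ with resolvents.

Let $R_N(\kappa,\cdot)$ be the law of $\xi^N$, started in $\kappa$, at an independent exponential time of rate $\lambda$. Define $R$ in the same way from the solution $\xi$ of the martingale problem for $A$. Then
\[
A_NR_N=\lambda(R_N-1),\qquad RAf=\lambda(Rf-f)\quad\text{for }f\in\CD(A).
\]
If $\kappa_N\to\kappa$, the processes $\xi^N$ started in $\kappa_N$ are tight by Assumption~\ref{A:mut}(i). By (ii), every limit point solves the martingale problem and so has the law of $\xi$ started in $\kappa$. Hence $R_N(\kappa_N,\cdot)\Rightarrow R(\kappa,\cdot)$.

Put $h_N:=R_N^{\otimes n}h$, with the kernels acting on the traits. By \eqref{e:cmt}, boundedly and continuously,
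\begin{align*}
[h_N]=R_N^{\otimes n}[h]&\to R^{\otimes n}[h]=[R^{\otimes n}h],\\
A_N^{(l)}h_N=\lambda\prod_{k\ne l}R_N^{(k)}\,(R_N^{(l)}-1)h&\to\lambda\prod_{k\ne l}R^{(k)}\,(R^{(l)}-1)h=R^{\otimes n}A^{(l)}h .
\end{align*}
So we obtain the martingale $M^{F^h}$, except that $[h]$ and $A^{(l)}h$ are replaced by their images under $R^{\otimes n}$. As $\lambda\to\infty$ these images converge boundedly and pointwise to $[h]$ and $A^{(l)}h$, because $\xi$ is right-continuous. Thus $M^{F^h}$ is a martingale.

\Step{2}{Extension of the domain} By Lemma~\ref{L:second} and Fatou's lemma, $\sup_{t\le T}\E[m(\CX_t)^2]<\infty$. So the martingale property passes to pointwise limits of pairs $(F_j,\Omega F_j)$ which are dominated by $c(1+m^2)$. This reduces the second assertion of the theorem to the first.

Let $F^h\in\CD$. Subtracting a constant, we may assume $h(0,\cdot,\cdot)=0$, so that $|h|\le c(m\wedge1)$. Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
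\[
\chi_j(m):=\chi(m/j)\big(1-\chi(jm)\big).
\]
Step~1 applies to $\chi_jh$. Since $\chi_j$, $m\chi_j'$ and $m^2\chi_j''$ are bounded uniformly in $j$, so are
\[
\frac{\chi_jh}m,\qquad\partial_m(\chi_jh),\qquad\frac m{1+m}\,\partial_m^2(\chi_jh).
\]
By \eqref{e:Omega} and Assumption~\ref{A:rates}, $|\Omega F^{\chi_jh}|\le c(1+m^2)$ with $c$ independent of $j$. At each $\sx$, including the space of mass zero, $(F^{\chi_jh},\Omega F^{\chi_jh})$ equals $(F^h,\Omega F^h)$ for all large $j$. Hence $M^{F^h}$ is a martingale.
\end{proof}

\end{document}
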